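\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\IN}{\mathbb{N}}
\newcommand{\Baire}{{\IN^\IN}}
\newcommand{\Cantor}{{2^\IN}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\mto}{\rightrightarrows}
\newcommand{\leqW}{\leq_{\mathrm W}}
\newcommand{\equivW}{\equiv_{\mathrm W}}
\newcommand{\leqC}{\leq_{\mathrm W}^{\mathrm c}}
\newcommand{\nleqC}{\not\leq_{\mathrm W}^{\mathrm c}}
\newcommand{\leqT}{\leq_{\mathrm T}}
\newcommand{\nleqT}{\not\leq_{\mathrm T}}
\newcommand{\leqM}{\leq_{\mathrm M}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\LPO}{\mathsf{LPO}}
\newcommand{\WKL}{\mathsf{WKL}}
\newcommand{\J}{\mathsf{J}}
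\newcommand{\W}{\mathsf{W}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\One}{\mathsf{O}}
\newcommand{\Count}{\mathsf{Count}}
\newcommand{\name}[1]{\textsc{#1}}

\title{On the factorization of Weihrauch degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Computable analysis, Weihrauch lattice, parallel product, Solecki dichotomy.}

\begin{document}

\begin{abstract}
We classify the Weihrauch degrees that are prime with respect to the parallel product. Apart from the computable ones, they are given by the problems that ask, at a single instance, for a point outside a Turing ideal. It follows that every pointed, idempotent and discontinuous degree is a product of two strictly smaller degrees. We also settle the four cases of the irreducibility problem left open by Brattka and Pauly: binary choice and $\LPO$ are irreducible, while choice on $\IN$ and on Cantor space are not. We then ask which factorizations persist under continuous reducibility. The main theorem says that the limit operator is prime among Borel problems: if two Borel multi-valued functions compute it in parallel, then one of them does so alone, relative to an oracle. Choice on $\IN$ is prime among all problems in this sense. In contrast, Weak K\H{o}nig's Lemma, its finite jumps and the finite jumps of the limit operator all have explicit Borel factorizations.
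\end{abstract}

\maketitle

\section{Introduction}

Weihrauch complexity treats mathematical theorems as computational problems and compares them by uniform reductions (see the survey by \name{Brattka}, \name{Gherardi} \& \name{Pauly} \cite{BGP21}). A classification is especially informative when it takes a problem apart. For instance, the equivalence $\C_\mathbb{R}\equivW\C_\IN\times\C_\Cantor$ says that choice on the real line consists of a discrete task and a compact task, which can be solved independently. One would like to know where such an analysis has to stop.

This question was raised by \name{Brattka} \& \name{Pauly} \cite[Section~6.2]{BP18}. Apart from the constants of the lattice they found one $\times$--irreducible degree, that of producing a non-computable point. They left the status of $\C_{\{0,1\}}$, $\LPO$, $\C_\IN$ and $\C_\Cantor$ open, and they reported a factorization of $\lim$ that \name{Kihara} obtained from Chaitin's $\Omega$ operator. A particular candidate for a factorization of Ramsey's theorem for pairs was ruled out by \name{Dzhafarov}, \name{Goh}, \name{Hirschfeldt}, \name{Patey} \& \name{Pauly} \cite{DGH20}.

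Call $f$ \emph{prime} if $f\leqW g\times h$ implies $f\leqW g$ or $f\leqW h$. We determine all prime degrees (Theorem~\ref{thm:primes}), and with them all irreducible degrees that are pointed and idempotent. Every prime degree is continuous. Hence $\C_\IN$, $\C_\Cantor$, $\lim$ and all other discontinuous, pointed and idempotent degrees factor.

These factors are built by diagonalizing against countably many reductions, and an oracle may undo the construction. To see whether a problem really consists of two independent tasks, we pass to continuous Weihrauch reducibility. There the standard problems behave in different ways.

\begin{center}\medskip
\begin{tabular}{lll}
problem & computable reductions & continuous reductions\\\hline
$\C_{\{0,1\}}$, $\LPO$ & irreducible, not prime & prime\\
$\C_\IN$ & reducible & prime\\
$\C_\Cantor\equivW\WKL$ & reducible & reducible, with Borel factors\\
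$\lim$ & reducible & prime among Borel problems\\
$\WKL^{(n)}$, $\lim^{(n)}$ for $n\geq1$ & reducible & reducible, with Borel factors
\end{tabular}\medskip
\end{center}

The entry for $\lim$ is our main result (Theorem~\ref{thm:lim}). For single-valued factors it follows from the dichotomy of \name{Solecki} \cite{Sol98}, as extended to Borel functions \cite{PS12}: such a function either splits into countably many continuous functions or computes $\lim$ relative to an oracle. That dichotomy fails for multi-valued problems. Some of them even compute $\lim$ non-uniformly without doing so uniformly. We show that no two of them can make up for each other's deficiencies.

Several earlier ideas enter the proofs. Theorem~\ref{thm:primes} extends the description of the join-irreducible Medvedev degrees by \name{Shafer} \cite{Sha11}, and the last step of its proof is a relativized form of his theorem. Diagonalizing by altering a problem on selected instances is a technique of \name{Lempp}, \name{Miller}, \name{Pauly}, \name{Soskova} \& \name{Valenti} \cite{LMP24}. \name{Binns} \cite{Bin03} split Medvedev degrees of $\Pi^0_1$ classes by a priority argument, which concerns computable reductions only. Convergent sequences of instances are used as tests by \name{Pauly} \& \name{Sold\`a} \cite{PSo24}. The connection between Solecki's theorem and Turing reducibility is developed by \name{Lutz} \cite{Lut23}. Lemma~\ref{lem:hiding} uses the forcing of \name{Kumabe} \& \name{Slaman} (see \cite{SS99}).

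Section~\ref{sec:background} fixes notation. Section~\ref{sec:primes} classifies the prime degrees and answers the question from \cite{BP18}. Section~\ref{sec:fans} treats $\C_{\{0,1\}}$, $\LPO$ and $\C_\IN$ under continuous reductions and prepares the proof of the main theorem in Section~\ref{sec:lim}. The explicit factorizations are given in Section~\ref{sec:explicit}. Section~\ref{sec:comparison} compares the two products of the Weihrauch lattice and lists what remains open.

\section{Background on Weihrauch degrees}
\label{sec:background}

A \emph{problem} is a multi-valued function $f:\subseteq\Baire\mto\Baire$ with $f(x)\neq\emptyset$ for $x\in\dom(f)$. We do not adjoin a top degree. A pair $(\Phi,\Psi)$ of partial functions \emph{reduces} $f$ to $g$ if for all $x\in\dom(f)$ we have $\Phi(x)\in\dom(g)$ and $\Psi(x,y)\in f(x)$ for every $y\in g\Phi(x)$. We write $f\leqW g$ if there is a computable such pair, and $f\leqC g$ if there is a continuous one. Equivalently, $f\leqC g$ means that the reduction is computable relative to an oracle. The degrees of $\leqC$ form the quotient of the Weihrauch lattice by the ideal of continuous problems \cite[Section~5]{BP18}.

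Both $f\times g$ and $f\sqcap g$ take an instance of $f$ and an instance of $g$. The former solves both, and the latter solves one and says which. We write $f\sqcup g$ for the supremum, $f^*$ for finite parallelization, $f\star g$ for the compositional product and $f^{(n)}$ for the $n$--th jump. A problem is \emph{computable} (\emph{continuous}) if it has such a realizer. It is \emph{pointed} if it has a computable instance, and \emph{idempotent} if $f\times f\equivW f$. It is \emph{Borel} (\emph{analytic}) if its graph is. We write $x|j$ for the prefix of length $j$, $\sqsubseteq$ for the prefix relation and $[\sigma]$ for the set of extensions of $\sigma$. An undefined value counts as a wrong answer.

\subsection{Prime and irreducible degrees}

\begin{definition}
A problem $f$ is \emph{irreducible} if $f\equivW g\times h$ implies $f\equivW g$ or $f\equivW h$. It is \emph{prime} if $f\leqW g\times h$ implies $f\leqW g$ or $f\leqW h$. The same notions are defined for $\leqC$.
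\end{definition}

\begin{lemma}
\label{lem:prime-irreducible}
For either reducibility:
\begin{enumerate}
\item A pointed prime problem is irreducible.
\item If $f$ is idempotent and reduces to $g\times h$, then $f$ is equivalent to $(f\sqcap g)\times(f\sqcap h)$. Hence an idempotent irreducible problem is prime.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $f$ is equivalent to $g\times h$, then both factors are pointed, so both reduce to $f$.

(2) By the distributivity law for $\sqcap$ over $\times$ from \cite[Section~4.2]{BP18},
\[f\leq f\sqcap(g\times h)\leq(f\sqcap g)\times(f\sqcap h)\leq f\times f\leq f.\qedhere\]
\end{proof}

\subsection{Examples of Weihrauch degrees}

Let $S=\{*\}\cup(\IN\times\{0,1\})$. We regard it as a closed subset of $\Cantor$ via $*=0^\IN$ and $(s,v)=0^{2s+v}10^\IN$. The point $(s,v)$ is read as ``the value $v$ appears at time $s$''. By interleaving, $X:=S^\IN$ is a closed subset of $\Cantor$ as well. We use the following representatives of standard degrees (see \cite{BGP21}).
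\begin{itemize}
\item $\C_{\{0,1\}}:S\mto\{0,1\}$ maps $(s,v)$ to $\{v\}$ and $*$ to $\{0,1\}$.
\item $\LPO:S\to\{0,1\}$ decides whether its input is $*$.
\item $\W:X\mto\Cantor$ applies $\C_{\{0,1\}}$ in each coordinate. We have $\W\equivW\C_\Cantor\equivW\WKL$.
\item $\J:X\to\Cantor$ applies $\LPO$ in each coordinate. We have $\J\equivW\lim$.
\item $\Count$ maps a binary sequence with finitely many ones to the number of ones. We have $\Count\equivW\C_\IN$.
\end{itemize}
All five are pointed and discontinuous, and the last three are idempotent.

\subsection{Two classical theorems}

A function is \emph{$\sigma$--continuous} if its domain is a countable union of sets on each of which it is continuous. The \emph{Pawlikowski function} $P:(\omega+1)^\IN\to\Baire$ applies $\omega\mapsto0$, $n\mapsto n+1$ in each coordinate, where $\omega+1$ carries the order topology. It is injective and not $\sigma$--continuous.

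\begin{theorem}[\name{Solecki} {\cite[Theorem~4.1]{Sol98}}]
\label{thm:solecki}
Let $Z$ be an analytic subset of a Polish space and let $F:Z\to\Cantor$ be of Baire class~$1$. If $F$ is not $\sigma$--continuous, then there are topological embeddings $\alpha:(\omega+1)^\IN\to Z$ and $\beta:\Baire\to\Cantor$ with $F\alpha=\beta P$.
\end{theorem}

\begin{theorem}[\name{Jockusch} \& \name{Soare} \cite{JS72}]
\label{thm:cone}
If $C\subseteq\Cantor$ is a non-empty $\Pi^0_1(r)$ class and $p,q\nleqT r$, then some $w\in C$ satisfies $p,q\nleqT w\oplus r$.
\end{theorem}

\section{The prime degrees}
\label{sec:primes}

\subsection{The classification}

For $a\in A\subseteq\Baire$ and non-empty $B\subseteq\Baire$, let $\One_{A,a,B}$ be the problem with domain $A$ whose value is $B$ at $a$ and $\Baire$ everywhere else. We write $B\leqM^aB'$ if a single Turing functional with oracle $a$ maps $B'$ into $B$. A \emph{Turing ideal} is a non-empty set that is closed under $\oplus$ and downwards closed under $\leqT$.

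We first show that the difficulty of a prime problem is concentrated at one instance.

\begin{lemma}[One hard instance]
\label{lem:one}
Let $f$ be prime and not computable, and let $A=\dom(f)$. There is $a\in A$ such that $f\leqW\One_{A,a,B}$ for every non-empty $B$ with $f(a)\leqM^aB$.
\end{lemma}
\begin{proof}
Given countably many subsets of $A$, there is a set $D\subseteq A$ that \emph{splits} them: each infinite one meets both $D$ and its complement. Below, $(\Phi,\Psi)$ ranges over the computable pairs with $\Phi(A)\subseteq A$.

For $D\subseteq A$ let $f^D$ be the following problem on $A$. Its solutions at $x$ are the sequences $1y$ with $y\in f(x)$, and in addition $0^\IN$ if $x\notin D$. Clearly $f\leqW f^D\times f^{A\setminus D}$. Put
\[F(\Phi,\Psi)=\{\Phi(x):x\in A,\ \Psi(x,0^\IN)\notin f(x)\}.\]
If $(\Phi,\Psi)$ reduces $f$ to $f^D$, then $F(\Phi,\Psi)\subseteq D$, and the same pair reduces $f$ to $f^{F(\Phi,\Psi)}$. Choose $D$ splitting all these sets. As $f$ is prime, we obtain $f\leqW f^F$ for a finite $F$. This $F$ is non-empty, because $f^\emptyset$ is computable. Moreover, $f^F$ reduces to the product of the $f^{\{a\}}$ with $a\in F$: give the instance to every factor, return an answer that starts with $1$ if there is one, and return $0^\IN$ otherwise. So $f\leqW f^{\{a\}}$ for some $a$.

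Now let $f(a)\leqM^aB$ and $A'=A\setminus\{a\}$. For $D\subseteq A'$ define $k^D$ on $A$ by
\[k^D(a)=\{1y:y\in B\},\qquad k^D(x)=\{0^\IN\}\text{ for }x\in D,\qquad k^D(x)=\Baire\text{ otherwise}.\]
The answers of $k^D$ and $k^{A'\setminus D}$ at $x$ both start with $1$ if and only if $x=a$. Hence $f^{\{a\}}\leqW k^D\times k^{A'\setminus D}$. Put
\[F'(\Phi,\Psi)=\{\Phi(x):x\in A,\ \Phi(x)\neq a,\ (\exists y)\;\Psi(x,y)\notin f(x)\}.\]
If $(\Phi,\Psi)$ reduces $f$ to $k^D$, then $F'(\Phi,\Psi)\subseteq D$, and the same pair reduces $f$ to $k^{F'(\Phi,\Psi)}$. Splitting these sets, we obtain $f\leqW k^F$ for a finite $F\subseteq A'$. Take $\sigma\sqsubseteq a$ with $[\sigma]\cap F=\emptyset$. On $[\sigma]$ we solve $k^F$ by prefixing $1$ to an answer of $\One_{A,a,B}$, and outside $[\sigma]$ we answer $0^\IN$. Thus $k^F\leqW\One_{A,a,B}$.
\end{proof}

\begin{theorem}[Prime degrees]
\label{thm:primes}
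A problem is prime if and only if it is computable or Weihrauch equivalent to $\One_{A,a,\Baire\setminus I}$ for some $a\in A\subseteq\Baire$ and some Turing ideal $I\neq\Baire$ with $a\in I$.
\end{theorem}
\begin{proof}
``$\Longleftarrow$'' Let $f\leqW g\times h$. The reduction computes instances of $g$ from instances of $f$, so $f\leqW g$ if $f$ is computable. If $f=\One_{A,a,\Baire\setminus I}$, let $(u,v)$ be the instance computed from $a$. The sets $g(u)$ and $h(v)$ cannot both meet $I$, since the reduction would then produce an element of $I$. If, say, $g(u)\cap I=\emptyset$, then we solve $f$ by returning the answer of $g$.

``$\Longrightarrow$'' Let $f$ be prime and not computable. Take $A$ and $a$ from Lemma~\ref{lem:one}, and put $B=f(a)$. No element of $B$ is computable from $a$, as otherwise $f$ would reduce to the computable problem $\One_{A,a,\Baire}$. We claim that for non-empty $B_0,B_1$
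\begin{equation}
\label{eq:join}
B\leqM^aB_0\times B_1\ \Longrightarrow\ B\leqM^aB_0\text{ or }B\leqM^aB_1.
\end{equation}
Indeed, the lemma yields $f\leqW\One_{A,a,B_0}\times\One_{A,a,B_1}$, so $f\leqW\One_{A,a,B_i}$ for some $i$. This reduction maps $a$ to $a$, since $B$ has no $a$--computable element. Hence $B\leqM^aB_i$.

Let $I$ be the set of all $y$ such that $a\oplus y$ computes no element of $B$. It contains $a$ and is downwards closed. By (\ref{eq:join}) for singletons it is closed under $\oplus$. Put $C=\Baire\setminus I$. As $B\subseteq C$, we have $\One_{A,a,C}\leqW f$. By Lemma~\ref{lem:one} it remains to prove $B\leqM^aC$.

Suppose that this fails, and let $(\Gamma_e)_e$ list the Turing functionals with oracle $a$. At stage $s$ let $\ell_s\in\IN$ code the list $(e_0,\dots,e_{s-1})$ constructed so far. By assumption there is $y_s\in C$ with $\Gamma_{\lfloor s/2\rfloor}(\ell_sy_s)\notin B$. Choose $e_s$ with $\Gamma_{e_s}(y_s)\in B$. Let $B_0$ and $B_1$ consist of the sequences $\ell_sy_s$ with $s$ even and odd, respectively. By construction $B\not\leqM^aB_0$ and $B\not\leqM^aB_1$. But given $\ell_sy_s$ and $\ell_ty_t$ with $s<t$, we can read $e_s$ off $\ell_t$ and compute $\Gamma_{e_s}(y_s)\in B$. This contradicts (\ref{eq:join}).
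\end{proof}

\subsection{Irreducibility}

The problems $\One_{A,a,B}$ have constant realizers. With Lemma~\ref{lem:prime-irreducible} we obtain the following.

\begin{corollary}[Splitting]
\label{cor:splitting}
A pointed idempotent degree is irreducible if and only if it has one of the forms in Theorem~\ref{thm:primes}. In particular, every pointed, idempotent and discontinuous degree is the product of two strictly smaller degrees. This applies to $\C_\IN$, $\C_\Cantor$, $\C_\Baire$ and $\lim$, and to $f^*$ for every discontinuous $f$.
\end{corollary}

The problems $\C_{\{0,1\}}$ and $\LPO$ are not prime either. They are nevertheless irreducible, since there is too little room below them. The next result applies to both, with $p=*$.

\begin{proposition}
\label{prop:lpo}
Let $f\leqW\LPO$, and let $p\in\dom(f)$ be a computable point such that $f$ is not continuous on any neighborhood of $p$. Then $f$ is irreducible.
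\end{proposition}
\begin{proof}
Let $f\equivW g\times h$, and let $(u,v)$ be the computable instance to which $p$ is reduced. One factor, say $g$, is not continuous on any neighborhood of its instance $u$. Fix a reduction of $g\times h$ to $\LPO$. Let $U$ be the relatively open set of instances that it does not send to $*$. Then $g\times h$ is computable on $U$, and also on the complement of $U$.

If $(u,v')\in U$ for some $v'\in\dom(h)$, then fixing $v'$ gives a continuous realizer of $g$ near $u$. Hence no such pair lies in $U$, and fixing $u$ gives a computable realizer of $h$. Since $h$ is also pointed, $g\times h\equivW g$.
\end{proof}

\section{Continuous reductions and fans}
\label{sec:fans}

Let $f\leqC g\times h$. We compose $g$ and $h$ with the two components of the instance map. So we may assume that all three problems have the same domain, and that a continuous $\Psi$ satisfies $\Psi(x,y,z)\in f(x)$ for all $y\in g(x)$ and $z\in h(x)$. The new factors reduce continuously to the old ones. If $\dom(f)$ is closed, then analytic factors remain analytic. For $\sigma\in\IN^*$ put
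\[U_\sigma=\{x:g(x)\cap[\sigma]\neq\emptyset\},\qquad V_\sigma=\{x:h(x)\cap[\sigma]\neq\emptyset\},\]
and list all these sets as $R_0,R_1,\dots$. We keep this notation in this section and the next. Continuity of $\Psi$ gives the following.

\begin{observation}
\label{obs:use}
Let $y\in g(x)$ and $z\in h(x)$, and let $\pi$ be a finite prefix of $\Psi(x,y,z)$. There are $j\in\IN$, $\sigma\sqsubseteq y$ and $\tau\sqsubseteq z$ such that every point of $[x|j]\cap U_\sigma\cap V_\tau$ has an $f$--solution extending $\pi$.
\end{observation}

\begin{definition}[Fan]
A \emph{fan} at $x$ is a sequence of non-empty sets of instances $Y_j\subseteq[x|j]$ such that each $R_i$ either contains almost all $Y_j$ or is disjoint from almost all $Y_j$. A solution $y\in g(x)$ \emph{survives} the fan if $U_\sigma$ contains almost all $Y_j$, for every $\sigma\sqsubseteq y$. Survival of $z\in h(x)$ is defined in the same way with the sets $V_\sigma$.
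\end{definition}

If each $Y_j\subseteq[x|j]$ is contained in or disjoint from each of $R_0,\dots,R_j$, then a diagonal subsequence is a fan.

\begin{proposition}
$\LPO$ and $\C_{\{0,1\}}$ are prime with respect to $\leqC$.
\end{proposition}
\begin{proof}
Choose $s_0<s_1<\dots$ such that for both $v\in\{0,1\}$ the singletons $\{(s_j,v)\}$ form a fan $\mathcal F_v$ at $*$.

Let $f=\LPO$. By Observation~\ref{obs:use}, the sets $g(*)$ and $h(*)$ cannot both contain a survivor of $\mathcal F_0$. Say $g(*)$ contains none. Map $*$ to $*$ and $(j,v)$ to $(s_j,0)$. Given an input $p$ and a solution $y$, search either for a value in $p$, or for $\sigma\sqsubseteq y$ and $j_0$ such that $(s_j,0)\notin U_\sigma$ for all $j\geq j_0$ and $p$ has no value before time $j_0$. The second search succeeds if and only if $p=*$. The procedure is continuous, so $\LPO\leqC g$.

Let $f=\C_{\{0,1\}}$. Now one factor, say $g$, has no solution at $*$ that survives both fans. Map $*$ to $*$ and $(j,v)$ to $(s_j,v)$. Search either for a value in $p$, and return it, or for $v$, $\sigma\sqsubseteq y$ and $j_0$ such that $(s_j,v)\notin U_\sigma$ for all $j\geq j_0$ and $p$ has no value before time $j_0$. In the latter case return $1-v$.
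\end{proof}

For $\C_\IN$ we have to iterate this argument.

\begin{theorem}
$\C_\IN$ is prime with respect to $\leqC$.
\end{theorem}
\begin{proof}
Let $f=\Count$. Call a set of instances \emph{rich} if it has a non-empty subset without isolated points. The domain of $f$ is rich. If a finite union is rich, then so is one of its members, because finite unions of scattered sets are scattered. A \emph{$g$--fan in $Y$} is a fan at some $x\in Y$ that consists of rich subsets of $Y$ and has no survivor in $g(x)$. We define $h$--fans likewise.

Every rich $Y$ contains a $g$--fan or an $h$--fan. To see this, take $x$ in a subset $Y'\subseteq Y$ without isolated points. The sets $(Y'\cap[x|j])\setminus\{x\}$ are rich. We shrink them to rich sets that are contained in or disjoint from each of $R_0,\dots,R_j$, and pass to a subsequence that is a fan. For large $j$, all points of the $j$--th set have more ones than $x$. By Observation~\ref{obs:use}, the sets $g(x)$ and $h(x)$ cannot both contain a survivor.

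Hence either every rich set contains a $g$--fan, or there is a rich set all of whose rich subsets contain an $h$--fan. By symmetry we may assume that all rich subsets of some rich set contain $g$--fans. Fix one such fan in each of these subsets.

Given an input $p$, we start with any of these fans. At stage $s$, if the current fan is $(Y_j)_j$ at $x$, we commit to the output prefix $x|s$. If $p(s)=1$, we then replace the current fan by the one fixed in $Y_s$. The resulting instance is the center of the last fan, and it depends continuously on $p$.

Given a $g$--solution $y$ of this instance, search for $s$ and $\sigma\sqsubseteq y$ such that the fan current at the start of stage $s$ satisfies $Y_j\cap U_\sigma=\emptyset$ for all $j\geq s$. The last fan provides such a pair. If $p$ had a next one at a position $t\geq s$, then our instance would lie in $Y_t$, although it lies in $U_\sigma$. So we can return the number of ones in $p|s$.
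\end{proof}

\section{The limit operator}
\label{sec:lim}

\begin{theorem}[The limit operator is prime]
\label{thm:lim}
Let $g$ and $h$ be analytic problems. If $\lim\leqC g\times h$, then $\lim\leqC g$ or $\lim\leqC h$.
\end{theorem}

We use the notation of Section~\ref{sec:fans} with $f=\J$. All the sets $R_i$ are then analytic. In the proof for $\C_\IN$ the center of a fan was a single point. Now it must be a set on which infinitely many further instances of $\LPO$ can be coded, and the fans at its points must fit together continuously.

\subsection{Large sets}

Call $Y\subseteq X$ \emph{small} if $\J|_Y$ is $\sigma$--continuous, and \emph{large} otherwise. Equivalently, $Y$ is small if there is an oracle $r$ with $\J(x)\leqT x\oplus r$ for all $x\in Y$. So the small sets form a $\sigma$--ideal, and each is contained in a small Borel set. The space $X$ is large, because for every $r$ some $r$--computable $x$ has $\J(x)\equiv_{\mathrm T}r'$.

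\begin{lemma}[Large sets]
\label{lem:large}
\
\begin{enumerate}
\item Every large analytic set has a large compact subset.
\item If $K$ is large and compact and $R$ is analytic, then $K\cap R$ or $K\setminus R$ has a large compact subset.
\item Let $D$ be large and compact, and let $C\subseteq D\times\Cantor$ be closed with all sections $C_x$, $x\in D$, non-empty. Then there are a large compact $D'\subseteq D$ and a continuous $w:D'\to\Cantor$ with $w(x)\in C_x$ for all $x\in D'$.
\item If $K$ is large and compact, then there are $n\in\IN$ and a large compact $D\subseteq K$ with the following property. Each $x\in D$ has $x(n)=*$, and each neighborhood of $x$ meets $E:=\{u\in K:u(n)\neq*\}$ in a large set.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Apply Theorem~\ref{thm:solecki} to the restriction of $\J$, which is of Baire class~$1$. The range of $\alpha$ is compact. It is large because $P=\beta^{-1}\J\alpha$ is not $\sigma$--continuous.

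(2) If $K\cap R$ is large, use (1). Otherwise cover it by a small Borel set $N$ and apply (1) to $K\setminus N$.

(3) Suppose that $(x,w)\mapsto\J(x)$ is $\sigma$--continuous on $C$. Choose $r$ such that $C$ is $\Pi^0_1(r)$ and $\J(x)\leqT x\oplus w\oplus r$ on $C$. As $D$ is large, some $x\in D$ has $\J(x)\nleqT x\oplus r$. This contradicts Theorem~\ref{thm:cone} for the class $C_x$.

Theorem~\ref{thm:solecki} therefore gives an embedding $\alpha=(\alpha_1,\alpha_2)$ into $C$ with $\J\alpha_1=\beta P$. The right-hand side is injective, so $\alpha_1$ is a homeomorphism onto a compact set $D'$. This set is large as in (1). Put $w=\alpha_2\alpha_1^{-1}$.

(4) Put $E_n=\{u\in K:u(n)\neq*\}$. Let $D_n$ be the closed set of all $x\in K\setminus E_n$ each of whose neighborhoods meets $E_n$ in a large set. Let $N$ be the union of all $D_n$ and of all small sets of the form $E_n\cap[\rho]$. Each $E_n\setminus N$ is relatively clopen in $K\setminus N$, so $\J$ is continuous on $K\setminus N$. Thus $N$ is large, and hence some $D_n$ is large.
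\end{proof}

\subsection{Deciding one bit}

We say that $(x,y)$ \emph{extends} a pair of words $(\rho,\sigma)$ if $\rho\sqsubseteq x$ and $\sigma\sqsubseteq y$.

\begin{definition}[Step]
Let $K$ be large and compact. A \emph{$g$--step in $K$} consists of a large compact $L\subseteq K$ and a set $T$ of pairs of words, called \emph{certificates}, such that the following hold.
\begin{enumerate}
\item[(a)] If $x\in L$ and $y\in g(x)$, then $(x,y)$ extends a certificate.
\item[(b)] For all $x\in L$, $j\in\IN$ and finite $T_0\subseteq T$ there is a large compact $K'\subseteq K\cap[x|j]$ such that no pair $(u,y)$ with $u\in K'$ and $y\in g(u)$ extends a member of $T_0$.
\end{enumerate}
We define $h$--steps likewise.
\end{definition}

Thus $g$ alone certifies that an instance stays in $L$. We may leave $L$ at any moment, in a way that invalidates finitely many certificates and leaves a large set at our disposal.

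\begin{lemma}
\label{lem:step}
Every large compact set $K$ contains a $g$--step or an $h$--step.
\end{lemma}
\begin{proof}
Take $n$, $D$ and $E$ from Lemma~\ref{lem:large}(4). Write $R_i^1=R_i$ and $R_i^0=X\setminus R_i$, and put
\[Y(x,w,j)=E\cap[x|j]\cap\bigcap_{i<j}R_i^{w(i)}.\]
Let $C$ be the set of all $(x,w)\in D\times\Cantor$ such that $Y(x,w,j)$ has a large compact subset for every $j$. The condition for $j$ depends only on $x|j$ and $w|j$, so $C$ is closed. For fixed $x\in D$ and $j$, some $w$ satisfies it, by Lemma~\ref{lem:large}(1) and (2). The conditions become stronger as $j$ grows, so $C_x\neq\emptyset$ by compactness. Lemma~\ref{lem:large}(3) yields a large compact $D'\subseteq D$ and a continuous selection $x\mapsto w_x\in C_x$ on $D'$.

For $x\in D'$ the sets $Y(x,w_x,j)$ form a fan at $x$. Let $i(\sigma)$ be the index of $U_\sigma$ in our list. Then $y\in g(x)$ survives this fan if and only if $w_x(i(\sigma))=1$ for all $\sigma\sqsubseteq y$. So the set $A_g$ of all $x\in D'$ with a survivor in $g(x)$ is analytic, and so is the corresponding set $A_h$. They are disjoint by Observation~\ref{obs:use}, since $x(n)=*$ while the fan lies in $E$.

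By Lusin's separation theorem, $D'$ is the union of two Borel sets, one disjoint from $A_g$ and one disjoint from $A_h$. One of them is large. By symmetry and Lemma~\ref{lem:large}(1) we may assume that there is a large compact $L\subseteq D'\setminus A_g$. Put
\[T=\{(\rho,\sigma):w_x(i(\sigma))=0\text{ for all }x\in L\cap[\rho]\}.\]
Condition (a) holds because no solution survives and $w_x$ depends continuously on $x$.

For (b), increase $j$ so that it exceeds $|\rho|$ and $i(\sigma)$ for all $(\rho,\sigma)\in T_0$. Let $K'$ be a large compact subset of $Y(x,w_x,j)$. If $(\rho,\sigma)\in T_0$ and $\rho$ is a prefix of a point of $K'$, then $\rho\sqsubseteq x$. Hence $w_x(i(\sigma))=0$ and $K'\cap U_\sigma=\emptyset$.
\end{proof}

\subsection{Deciding all bits}

\begin{lemma}
\label{lem:fusion}
Let $K_{\mathrm{in}}$ be large and compact. If each of its large compact subsets contains a $g$--step, then $\J\leqC g$.
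\end{lemma}
\begin{proof}
For each such subset $K$ fix a $g$--step $(L(K),T(K))$ and an enumeration of $T(K)$. Let $p\in X$ be an input. We say that $n$ \emph{fires} at stage $\max(n,t)$ if $p(n)=(t,v)$. At any stage only finitely many numbers have fired, and a finite part of $p$ tells us which. Our task is to decide for each $n$ whether it ever fires.

\emph{The instance.} The construction maintains a word $\rho$, a large compact set $K\subseteq[\rho]$, and a finite stack of pairs $(n,K_n)$ with increasing $n$. We ensure that $K\subseteq L(K_n)$ for every entry, and that $K_m\subseteq L(K_n)$ for entries with $n<m$. Initially $\rho$ and the stack are empty, and $K=K_{\mathrm{in}}$. Stage $s$ has three parts.
\begin{enumerate}
\item If a number on the stack fires at stage $s$, let $n$ be the least such number. Apply (b) for $K_n$ to a point of $K$, with $j=|\rho|$ and with $T_0$ the first $s$ certificates of $T(K_n)$. Replace $K$ by the resulting set $K'\subseteq K_n\cap[\rho]$. Remove $n$ and all larger numbers from the stack.
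\item Let $m$ be the least number that has not yet fired and is not on the stack. Push $(m,K)$, and replace $K$ by $L(K)$.
\item Extend $\rho$ by one bit so that $K\cap[\rho]$ is large, and replace $K$ by this set.
\end{enumerate}
The invariants are preserved. After each stage, the numbers on the stack form an initial segment of those that have not yet fired. All choices are made by functions fixed in advance. Hence each stage depends on a finite part of $p$, and the union $x\in X$ of the words $\rho$ depends continuously on $p$. If from some stage on $K$ stays inside a closed set, then $x$ belongs to that set.

\emph{The answer.} Let $y\in g(x)$. We decide by recursion on $n$ whether $n$ fires. Knowing the answers below $n$, we wait for a stage $s_0$ after which no smaller number fires. Then we search simultaneously for
\begin{enumerate}
\item[(i)] a stage at which $n$ fires, and
\item[(ii)] a stage $s>s_0$ at whose end the stack has an entry $(n,K_n)$ such that $(x,y)$ extends one of the first $s$ certificates of $T(K_n)$.
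\end{enumerate}
If $n$ never fires, then from some stage on a fixed entry $(n,K_n)$ stays on the stack. So $x\in L(K_n)$, and (ii) succeeds by (a).

Conversely, suppose that (ii) succeeds at $s$ and that $n$ fires, necessarily at a stage $t>s$. The entry $(n,K_n)$ is then still present, and $n$ is the least number on the stack that fires. Part (1) of stage $t$ therefore moves to a set $K'$ on which the first $t$ certificates of $T(K_n)$ are impossible. No smaller number fires later, so $K$ stays inside $K'$. Thus $x\in K'$, which contradicts (ii).

So exactly one search succeeds, and it gives the right answer. Each answer uses a finite part of $p$ and $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lim}]
If every large compact set contains a $g$--step, then $\J\leqC g$ by Lemma~\ref{lem:fusion}. Otherwise some large compact set contains no $g$--step, and neither does any of its subsets. By Lemma~\ref{lem:step} all its large compact subsets contain $h$--steps. Lemma~\ref{lem:fusion}, applied to $h$, gives $\J\leqC h$.
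\end{proof}

\begin{corollary}[One call suffices]
\label{cor:star}
If $g$ is analytic and $\lim\leqC g^*$, then $\lim\leqC g$.
\end{corollary}
\begin{proof}
The number of calls to $g$ is constant on a non-empty open subset of $X$. The restriction of $\J$ to this set is continuously equivalent to $\J$, since a basic open set constrains only finitely many coordinates. So $\J$ reduces to a finite power of $g$, and we apply Theorem~\ref{thm:lim} inductively.
\end{proof}

The definability assumption in the theorem cannot be dropped.

\begin{proposition}
There are problems $g,h$ with $\lim\equivW g\times h$, $\lim\nleqC g$ and $\lim\nleqC h$.
\end{proposition}
\begin{proof}
Let $D\subseteq X$ be a Bernstein set, so that all analytic subsets of $D$ and of $X\setminus D$ are countable. With the notation from the proof of Lemma~\ref{lem:one} we have $\J\equivW\J^D\times\J^{X\setminus D}$. Suppose that a pair $(\Phi,\Psi)$ of oracle computations reduces $\J$ to $\J^D$. The set $Y=\{x:\Psi(x,0^\IN)\neq\J(x)\}$ is Borel and $\Phi(Y)\subseteq D$, so $\Phi(Y)$ is countable. But $\J$ is continuous on $X\setminus Y$ and on each fiber of $\Phi$, which makes $X$ small. The same argument applies to $X\setminus D$.
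\end{proof}

\section{Explicit factorizations}
\label{sec:explicit}

\subsection{Weak K\H{o}nig's Lemma}

The problems $\J$ and $\W$ are the parallelizations of $\LPO$ and $\C_{\{0,1\}}$, which are both prime with respect to $\leqC$. However, Lemma~\ref{lem:fusion} used that the answers below $n$ reveal which of these coordinates receive a value. A solution of $\W$ does not reveal this, and that difference leads to a factorization.

For $x\in X$ call a coordinate \emph{new after $t$} if it receives its value at a time greater than $t$. Let $\mu_t(x)$ be the least such coordinate, if there is one.

\begin{definition}
The problems $\G$ and $\HH$ have domain $X$. A solution of either specifies, for every $n$, a threshold $t_n$ and an answer for each $t\geq t_n$.
\begin{enumerate}
\item For $\G$ the answer is a function $\gamma:\{0,\dots,n\}\to\{0,1\}$. If $n$ is new after $t$, then $\gamma(\mu_t(x))$ must be the value of $x(n)$.
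\item For $\HH$ the answer is either ``value $v$'' or ``position $m$''. If $n$ is new after $t$, then $v$ must be the value of $x(n)$, or $m$ must be $\mu_t(x)$, respectively.
\end{enumerate}
There is no constraint if $n$ is not new after $t$. Solutions are coded as sequences in which each entry is one threshold or one answer.
\end{definition}

So $\G$ gives the required bit as a function of some advice, and $\HH$ gives either the bit or the advice. Both problems are Borel.

\begin{theorem}
\label{thm:wkl}
$\WKL\equivW\G\times\HH$, but $\WKL\nleqC\G$ and $\WKL\nleqC\HH$.
\end{theorem}
\begin{proof}
A point $q\in\W(x)$ gives solutions of both problems: use the thresholds $0$ and always answer with the constant $q(n)$. As $\W$ is idempotent, $\G\times\HH\leqW\W$.

Conversely, to find the $n$--th bit of a solution of $\W$, let $t$ be the larger of the two thresholds for $n$. If $x(n)$ has a value by time $t$, return it. Otherwise look at the answers for $(n,t)$. Return $v$ if $\HH$ says ``value $v$'', return $\gamma(m)$ if it says ``position $m$'' with $m\leq n$, and return $0$ in the remaining case.

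Now suppose that a continuous pair $(\Phi,\Psi)$ reduces $\W$ to $\G$ or to $\HH$.

\emph{Tests.} A \emph{test} consists of a coordinate $n$ and two sequences $(p^0_j)_j$, $(p^1_j)_j$ with a common limit $p$, where $p^v_j(n)$ has the value $v$. Put $x=\Phi(p)$. Passing to a subsequence, we assume that for all $k$ and $v$ the value of $\Phi(p^v_j)(k)$, which is $0$, $1$ or none, is eventually constant in $j$. Let $N^v$ be the set of all $k$ with $x(k)=*$ for which it is eventually $0$ or $1$. Put $m^v=\min N^v$, with $\min\emptyset=\infty$.

We claim that $m^0=m^1$ in every test if the reduction is to $\G$, and that $m^0\neq m^1$ in every test if it is to $\HH$. Suppose not. We build a solution $y$ for $x$. Let $t_k$ exceed all times occurring in $x(0),\dots,x(k)$, so that all answers are correct for $x$.
\begin{itemize}
\item For $\G$, answer at $(k,t)$ with a function $\gamma$ such that $\gamma(m^v)$ is the eventual value of $\Phi(p^v_j)(k)$ whenever $k\in N^v$. This is possible because $m^0\neq m^1$.
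\item For $\HH$, always answer ``position $m^0$'', or arbitrarily if $m^0=m^1=\infty$.
\end{itemize}
Fix $k$ and $t\geq t_k$. For large $j$, the coordinates up to $k$ that are new after $t$ in $\Phi(p^v_j)$ are exactly those in $N^v$. So our answer at $(k,t)$ is correct for $\Phi(p^v_j)$. Therefore each prefix of $y$ extends to a solution of $\Phi(p^v_j)$, for both $v$ and all large $j$. By continuity, the bit $\Psi(p,y)(n)$ is correct both for $p^0_j$ and for $p^1_j$, which is absurd. This proves the claim. It remains to construct a test with $m^0\neq m^1$ and a test with $m^0=m^1$.

\emph{Low coordinates.} Composing with the reduction from the first paragraph, we obtain a continuous $\Theta$ with $\Theta(p,q)\in\W(p)$ on the compact set $\{(p,q):q\in\W\Phi(p)\}$. So there is $b$ such that $\Theta(p,q)(0)$ depends only on $p|b$ and $q(0),\dots,q(b)$. Put
\[\Lambda(p)=\{k\leq b:\Phi(p)(k)\neq*\}.\]
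If $p(n)=*$, let $p[n,s,v]$ be the result of replacing this entry by $(s,v)$. We note two facts.
\begin{enumerate}
\item[(A)] For all $\tilde p$ near $p$, the points $\Phi(\tilde p)$ and $\Phi(p)$ agree on $\Lambda(p)$. In particular, $\Lambda(\tilde p)\supseteq\Lambda(p)$.
\item[(B)] If $p(0)=*$, then for all large $s$ there is $v$ with $\Lambda(p[0,s,v])\supsetneq\Lambda(p)$.
\end{enumerate}
Fact (A) holds because the points of $S\setminus\{*\}$ are isolated. If (B) failed for a large $s$, then by (A) the two instances $\Phi(p[0,s,v])$ would have solutions that agree on $0,\dots,b$. Then $\Theta$ would return the same first bit for both values of $v$.

\emph{A test with $m^0\neq m^1$.} Among the points with $p(0)=*$, choose one for which $|\Lambda(p)|$ is maximal. By (A) we may assume that $p(n)=*$ for some $n>0$. For large $j$, maximality and (A) give $\Lambda(p[n,j,v])=\Lambda(p)$ for both $v$. Put $p^1_j=p[n,j,1]$. Obtain $p^0_j$ from $p[n,j,0]$ by (B), with a time $s\geq j$. Both sequences converge to $p$, and $m^0\leq b<m^1$.

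\emph{A test with $m^0=m^1$.} Let $p=*^\IN$ and fix $j$. By (B) there is $u=p[0,s,v]$ with $s\geq j$ and $\Lambda(u)\supsetneq\Lambda(p)$. Now consider $n=1,2,\dots$ in turn. If there are $v$ and $s\geq j$ with $\Lambda(u[n,s,v])\supsetneq\Lambda(u)$, replace $u$ by $u[n,s,v]$ and continue. Otherwise stop. As $1\leq|\Lambda(u)|\leq b+1$, we stop at some $n\leq b+1$. By (A), for a sufficiently large $s\geq j$ the two points $p^v_j:=u[n,s,v]$ satisfy
\[\Lambda(p^0_j)=\Lambda(p^1_j)=\Lambda(u)\supsetneq\Lambda(p).\]
All times in $p^v_j$ are at least $j$, so both sequences converge to $p$. The same $n$ occurs for infinitely many $j$. This gives a test with $m^0=m^1\leq b$.
\end{proof}

In particular, Corollary~\ref{cor:star} fails for $\WKL$. We have $\WKL\leqW(\G\sqcup\HH)^*$, whereas a continuous reduction of $\W$ to $\G\sqcup\HH$ would use just one of the two problems on some non-empty open set.

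\subsection{Jumps}

Above $\lim$ there is a different way to divide the work: one factor supplies a key, and the other supplies an encrypted solution. Let $z$ be a finite or infinite sequence of pairs $(\rho,c)\in\{0,1\}^*\times\IN$, and let $k\in\Cantor$. By $z^k$ we denote the sequence of second components of those pairs that satisfy $\rho\sqsubseteq k$.

\begin{lemma}[Hiding]
\label{lem:hiding}
Let $k,q\nleqT r$ and $y\in\Baire$. There is $z$ with $z^k=y$ and $q\nleqT z\oplus r$.
\end{lemma}
\begin{proof}
A condition is a pair $(\pi,F)$, where $\pi$ is a finite sequence of pairs with $\pi^k\sqsubseteq y$, and $F\subseteq\Cantor\setminus\{k\}$ is finite. An extension of $\pi$ \emph{avoids} a set if no added pair has a first component that is a prefix of a member of the set. A condition is strengthened by extending $\pi$ while avoiding $F$, and by enlarging $F$. We can always append the next entry of $y$, using a sufficiently long prefix of $k$. So it suffices to deal with a single Turing functional $\Gamma$ with oracle $r$.

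A \emph{splitting} is a pair of extensions of $\pi$ on which $\Gamma$ converges to different values at some argument. If there is a splitting whose members both avoid $F\cup\{k\}$, we pass to a member on which $\Gamma$ disagrees with $q$.

Otherwise consider the class of $(|F|+1)$--tuples in $\Cantor$ that are not avoided by both members of any splitting. It is a non-empty $\Pi^0_1(r)$ class. By Theorem~\ref{thm:cone} it contains a tuple $F'$ with $k,q\nleqT F'\oplus r$. Then $(\pi,F\cup F')$ is a condition. Suppose that $z$ is built below it and that $\Gamma(z)$ is total. Then $F'\oplus r$ computes $\Gamma(z)$, by searching for convergent computations on extensions of $\pi$ that avoid $F'$. Hence $\Gamma(z)\neq q$.
\end{proof}

\begin{theorem}
\label{thm:jumps}
Let $n\geq1$, and let $f$ be $\lim^{(n)}$ or $\WKL^{(n)}$. There is a Borel problem $h$ with $f\equivW\lim\times h$, $f\nleqC\lim$ and $f\nleqC h$.
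\end{theorem}
\begin{proof}
We represent $\lim^{(n)}$ by the iterated Turing jump $x\mapsto x^{(n+1)}$, and $\WKL^{(n)}$ by the problem of finding a path in an infinite binary tree given as an $n$--fold limit. Both problems are Borel, have Borel domains and are idempotent. They also have the following properties.
\begin{enumerate}
\item Every instance $x$ has a solution computable from $x^{(n+1)}$.
\item For every $r$ there is an instance $p\leqT r$ all of whose solutions $y$ satisfy $r'\leqT y$ and $y\nleqT r^{(n)}$.
\end{enumerate}
For (2) take $p=r$ in the first case. In the second case take a tree whose paths have PA degree relative to $r^{(n)}$.

Put $h_0(x)=\{z:z^{x'}\in f(x)\}$ for $x\in\dom(f)$. This is a Borel problem, and $f\leqW\lim\times h_0$ because $\lim$ computes $x'$. As $\lim\leqW f$, Lemma~\ref{lem:prime-irreducible}(2) gives $f\equivW\lim\times h$ for $h=f\sqcap h_0$.

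Consider a reduction of $f$ that is computable from $r$, and apply it to the instance $p$ from (2). A reduction to $\lim$ would yield a solution computable from $r'$, contrary to (2). A reduction to $h_0$ produces an instance $x\leqT r$. If $x'\leqT r$, then $x^{(n+1)}\leqT r^{(n)}$, so by (1) some $z\in h_0(x)$ is computable from $r^{(n)}$. If $x'\nleqT r$, then Lemma~\ref{lem:hiding} gives $z\in h_0(x)$ with $r'\nleqT z\oplus r$. In both cases, by (2), $z\oplus r$ computes no solution of $p$. Thus $f\nleqC h_0$, and hence $f\nleqC h$.
\end{proof}

\section{Comparison to the compositional product}
\label{sec:comparison}

Since $g\times h\leqW g\star h$, Corollary~\ref{cor:splitting} also shows that every pointed discontinuous $f$ with $f\star f\leqW f$ is $\star$--reducible. This applies to $\C_\IN$, for example.

Theorem~\ref{thm:lim} does not transfer in the same way. By \cite[Section~6.1]{BP18} we have $\lim\leqW\C_\IN\star h$, where $h$ is the Borel problem of enumerating a set of natural numbers up to finitely many errors, given an enumeration of its complement. Neither factor computes $\lim$ relative to an oracle: the solutions of $\C_\IN$ are computable, and every finite enumeration extends to a solution of $h$. So two weak Borel problems can compute $\lim$ in sequence, but never in parallel.

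Our results leave two classification problems open. For computable reductions, we have not determined all irreducible degrees that are not idempotent. Ramsey's theorem for pairs is a natural case to consider next. For continuous reductions, we have no general criterion for a Borel problem to be prime among Borel problems. The proof of Theorem~\ref{thm:jumps} depends on the loss of one jump, and so it says nothing about the $\omega$--th Turing jump or about $\C_\Baire$. We do not know whether these two are prime among Borel problems.

\end{document}
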